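# A short proof that the Bing involution has a nearly exponential modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman and Starbird showed that every topological conjugate of Bing's wild involution of $S^3$ has a nearly exponential modulus of continuity. We give a short proof of a slightly sharper statement: no conjugate is Dini continuous. Beyond Bing's shrinking theorem and smooth approximation of homeomorphisms, the proof uses linking numbers, disk surgery and the pigeonhole principle.

## 1. Introduction

A wild example shows that something cannot be made smooth, but not how badly it fails. Bing's involution of $S^3$ [Bi52] exchanges the two sides of a horned sphere. It is defined only up to topological conjugacy, so any measure of its wildness has to survive every change of coordinates. Some conjugates have Sobolev regularity [OP21]. Freedman and Starbird [FS22] showed that none is Hölder, and much more. This settled a case of a question of Heinonen and Semmes [HS97]; see [DPT25].

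For a homeomorphism $I$ of the round sphere, let $\delta(\epsilon)$ be the supremum of the $\delta$ for which $\operatorname{dist}(x,y)<\delta$ implies $\operatorname{dist}(Ix,Iy)<\epsilon$. Write $\log_{(k)}$ for the $k$-fold iterated logarithm, and put
$$L_j^\alpha(x)=\log_{(1)}(x)\cdots\log_{(j)}(x)\,\big(\log_{(j+1)}(x)\big)^{1+\alpha}.$$

**Theorem 1.** *Every topological conjugate $I$ of the Bing involution satisfies*
$$\int_0\log\frac1{\delta(\epsilon)}\,d\epsilon=\infty. \tag{1}$$
*In particular, for every $j\ge0$ and $\alpha>0$ there is a sequence $\epsilon\to0$ along which*
$$\delta(\epsilon)^{-1}\ge\exp\!\big(\epsilon^{-1}/L_j^\alpha(\epsilon^{-1})\big). \tag{2}$$

Statement (2) is the main theorem of [FS22]. It follows from (1): if (2) failed for all small $\epsilon$, the integral would be dominated near $0$ by $\int^\infty dx/(xL_j^\alpha(x))<\infty$.

### Proof strategy for Theorem 1

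Suppose the integral converges. Slice Bing's tori with $N$ disks, and measure the length of a torus by how often it passes from one disk to another. Bing's inequality produces $2^{cN}$ disjoint long tori, and convergence of the integral shows that only $e^{o(N)}$ of them are exceptional. In any other, the two clasps between the daughters are close together. So one daughter runs almost all the way around and back, and is almost twice as long as her mother. This repeats forever, although the tori shrink to points.

The slicing method and the inequality are Bing's [Bi52, Bi62]; see also [AS89, KP13]. From [FS22], the only earlier proof I know, I take the Bag Lemma, the area count among disjoint disks, and the aim of making errors summable over generations. The Hook Lemma below is modeled on their J-lemma.

The new ingredients are thin crossings with their pigeonhole estimate, the Escape Lemma, and the doubling argument. They replace the residual disks-with-holes, the long arc lemma, the case analysis of turning points and displacements, and the infinite auxiliary family of planes.

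### 1.1. Decompositions

Regard $S^3$ as the unit sphere of $\mathbb C^2$. The reflection $r(z,w)=(\bar z,w)$ fixes a sphere $F$, which bounds closed hemispheres $B^\pm$. Bing's construction has a smooth $r$-invariant solid torus $T_\sigma$ for each binary word $\sigma$, starting from $T=T_\varnothing=\{|z|\ge1/2\}$.

The torus $T_\sigma$ meets $F$ in two meridional disks $D_{\sigma0},D_{\sigma1}$, which cut it into balls $H_\sigma^\pm\subset B^\pm$. Its daughters $T_{\sigma0},T_{\sigma1}$ are disjoint, lie in its interior, and satisfy $T_{\sigma i}\cap F\subset D_{\sigma i}$. For $\sigma\neq\varnothing$, write $\hat\sigma$ for the mother and $\sigma'$ for the sister.

A *$\pm$crossing* of $\sigma$ is a path in $H_\sigma^\pm$ with one end in $D_{\sigma0}$ and the other in $D_{\sigma1}$. Sisters clasp once on each side of $F$:

> **(C)** A crossing of $\sigma$, closed up by a path in $D_\sigma$, has linking number $\pm1$ with the core of $T_{\sigma'}$.

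A loop in $T_\sigma$ is *essential* if it is nonzero in $H_1(T_\sigma)$. An essential loop contains crossings of both signs.

Fix a closed ball $E_\sigma\subset\operatorname{int}T_{\hat\sigma}\setminus D_{\sigma'}$ containing $T_\sigma$. An essential loop in $T_\sigma$ bounds a 2-chain $\Sigma$ in $E_\sigma$, called a *spanning chain*. By (C), every crossing of $\sigma'$ has nonzero intersection number with $\Sigma$. Lifting gives:

> **(C′)** In the universal cover of $T_{\hat\sigma}$, a lift of $T_{\sigma'}$ meets two consecutive lifts $\Sigma^+,\Sigma^-$ of $\Sigma$. Its $\pm$crossings have nonzero intersection number with $\Sigma^\pm$ and miss $\Sigma^\mp$. Its essential loops therefore have nonzero intersection number with both.

Let $C=\bigcap_k\bigcup_{|\sigma|=k}T_\sigma$. Each component of $C$ is $r$-invariant, so it meets $F$, and its intersection with either hemisphere is connected. Hence:

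> **(D)** A point of $C\cap H_\sigma^\pm$, with $\sigma\ne\varnothing$, can be joined to $D_\sigma$ by a path in $H_\sigma^\pm$ arbitrarily close to its component of $C$.

We cite two theorems.

- **Bing [Bi52].** There is a uniform limit $\phi$ of homeomorphisms of $S^3$ whose point preimages are the components of $C$ and the points outside $C$.
- **Moise and Munkres [Mo52, Mu60].** Every homeomorphism of $S^3$ is a uniform limit of diffeomorphisms.

The Bing involution and its conjugates are the maps $I$ defined by $I\phi=\phi r$ for such $\phi$.

## 2. Proof of Theorem

### 2.1. Preliminary notation

Assume that the integral in (1) converges.

Replace $\phi$ by $g^{-1}\phi$ and $I$ by $g^{-1}Ig$, where $g$ is a diffeomorphism close to $\phi$. The integral still converges, since $g$ is bi-Lipschitz. The map $\phi$ identifies only points of $\operatorname{int}T$. By compactness we may therefore assume that, for each $x$, either $\operatorname{dist}(x,\phi(x))<1/100$ or both points lie in $\operatorname{int}T$.

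The function $\theta=\arg(z-i/4)$ fibers the solid torus $V_0=\{|z-i/4|\ge1/8\}$ by meridional disks. For $0<s\le1$ put $\rho(s)=\delta(cs)$, with the constant $c$ so small that:

> **(M)** If $\operatorname{dist}(x,x_0)<\rho(s)$ and $x_0\in\phi(F)$, then $x$ and $Ix$ are within $1/100$ of $x_0$, and their $\theta$-values are within $s$ of $\theta(x_0)$.

The set $\phi(F)$ is covered by at most $n(s)=\text{const}\cdot\rho(s)^{-3}$ open balls of radius $\rho(s)$ centered on it. The function $\log n(s)$ is monotone and integrable, so
$$s\log n(s)\le\int_0^s\log n(t)\,dt\longrightarrow0\qquad(s\to0). \tag{3}$$

Now make the following choices, in order.

1. Take a large integer $N$, and put $\eta=1/N$ and $s_0=\eta/10$.
2. Take $M$ so large that $\theta\phi$ varies by less than $\eta/2$ on $T_\sigma$ whenever $|\sigma|\ge M$. Put $\mu=\eta/(100M)$.
3. Take a diffeomorphism $\psi$ within $\rho(s_0)/4$ of $\phi$, so close that $f=\theta\psi$ satisfies $|f-\theta\phi|<\mu/2$ on $V=\psi^{-1}(V_0)$.

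Then $f$ fibers $V$ by disks, $F\cup T\subset\operatorname{int}V$, and $f$ has degree $\pm1$ on $T$. The circle $m=\{z=0\}$ separates $D_0$ from $D_1$ in $F$. The annulus $\{z\in i[0,1/5]\}$ joins $m$ to $\partial V$ and misses both $T$ and $f^{-1}(0,\pi)$.

The *width* of a connected set is the length of the range of a real lift of $f$ on it. Components of $C$ have width less than $\mu$. Tori of depth at least $M$ have width less than $\eta$. We use general position freely.

### 2.2. Pages and stacks

For $1\le j\le N$ choose a regular value $t_j$ of $f|_F$ very close to $2j\eta$, and let $S_j=\{|f-t_j|<\eta/4\}$. These slabs are more than $\eta$ apart in $f$.

**Lemma 2.1 (Bag Lemma).** *There are meridional disks $P_j\subset S_j$ of $V$ with the following property. Any family of disjoint subdisks of the $P_j$, each containing a whole curve of $F\cap\bigcup P_j$, has $O(Nn(s_0))$ members.*

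*Proof.* Start with $P_j=f^{-1}(t_j)$. Let a curve $J$ of $F\cap P_j$ bound the disk $\Delta\subset P_j$ and the disk $D\subset F\setminus m$.

Suppose every point of $\phi(\Delta)$ is within $\rho(s_0)$ of $\phi(F)$. Then $r\Delta\subset S_j$ by (M), and we claim that $D\subset S_j$. If not, join a point of $D\setminus S_j$ to $m$ by a path $p$ missing $\Delta\cup r\Delta$. The loop $p\cup rp$ misses $\Delta$. But it crosses $D$ an odd number of times, because the interior crossings of $p$ and $rp$ come in pairs. This is impossible, since $\partial D=\partial\Delta$.

So if $J$ bounds no disk in $F\cap S_j$, then $\psi(\Delta)$ has a point at distance at least $\rho(s_0)/2$ from its boundary. By area, a fiber of $\theta$ contains only $O(\rho(s_0)^{-2})$ disjoint disks of this kind.

It remains to remove the curves that do bound disks in $F\cap S_j$. Take one that is innermost on $F$, replace its disk in $P_j$ by its disk in $F$, push off $F$, and repeat. This creates no curves and does not change the nesting of the surviving ones. ∎

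Call the $P_j$ *pages*. A set of width less than $\eta$ meets at most one page. If $\mathcal B$ is a subset of the pages, the *$\mathcal B$-count* of a path is the largest $k$ such that the path visits $k$ points of $\mathcal B$ in succession, consecutive ones lying on different pages.

A *window* of $\sigma$ is a disk in a page $P_j$ bounded by an outermost curve of $P_j\cap\partial T_\sigma$. The windows are disjoint and contain $T_\sigma\cap\bigcup P_j$.

A *stack of length $\ell\ge2$* for $\sigma$ consists of $\ell$ windows bounded by meridians, such that neighbors in the cyclic order on $\partial T_\sigma$ lie on different pages. The empty stack has length $0$. A stack is *clean* if it contains no whole curve of $F\cap\bigcup P_j$.

Disjoint trivial or meridional curves on $\partial T_\sigma$ bound disjoint proper disks in $T_\sigma$, which we call *caps*. Some core of $T_\sigma$ misses the trivial caps and crosses each meridional cap once.

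The curves of $P_j\cap\partial T$ are trivial or meridional, since $f$ has degree $\pm1$ on $T$. If the outermost ones were all trivial, capping them would give a meridional disk of $V$ missing a core of $T$. So every page contains a meridional window of $T$, and **the root has a stack of length $N$.**

Part (a) of the next lemma is Bing's inequality. Part (b) will supply the doubling.

**Lemma 2.2 (Daughter Lemma).** *Let $\mathcal B$ be a stack of length $\ell\ge2$ for $\tau$.*

*(a) The daughters have disjoint stacks inside $\mathcal B$ whose lengths sum to at least $2\ell-4$.*

*(b) Suppose a path in $T_{\tau0}$ contains a $+$crossing and a $-$crossing of $\tau0$, and each of their four endpoints is joined to $\partial V$ by a path missing $E_{\tau1}$. Let $k$ be the sum of the $\mathcal B$-counts of these five paths. Then $\tau1$ has a stack inside $\mathcal B$ of length at least $2(\ell-k)-2$.*

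*Proof.* Cut $V$ along the pages, leaving all windows of $\tau$ uncut. The result consists of balls glued along disks, so the component $Y$ containing $T_\tau$ has contractible universal cover $\widetilde Y$.

The boundary curves of $\mathcal B$ lie in $\partial Y$ and bound meridional disks of $T_\tau$. Hence $\widetilde Y$ contains a copy of the universal cover of $T_\tau$. On it these curves lift to a sequence $J_i$, $i\in\mathbb Z$, which the generating deck transformation shifts by $\ell$.

Any proper disk in $\widetilde Y$ bounded by $J_i$ and missing $J_{i\pm1}$ separates $J_{i-1}$ from $J_{i+1}$. Indeed, the lifted meridional disk does so, and two disks with the same boundary are homologous.

We now choose such disks, along with essential loops $c_i\subset T_{\tau i}$. Treat both daughters in (a), and only $\tau1$ in (b).

- If a daughter has an essential loop in a page, push that loop off the pages and call it $c_i$.
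- The remaining daughters being treated meet the pages in trivial or meridional boundary curves. In $\mathcal B$, take the outermost of all these curves and replace the disks they bound by caps. Let $c_i$ be a core crossing only the meridional caps, once each.

The modified windows lift to disjoint, linearly ordered disks $\Delta_i$ bounded by the $J_i$.

In (a), let $A$ be a lift of $c_0$. In (b), stop the last four paths when they first reach $\partial Y$, and let $A$ be a connected lift of the five paths. By (C′), for each of two consecutive lifts $\Sigma^\pm$ of a spanning chain of $c_1$, the set $A$ contains a cycle relative to $\partial\widetilde Y$ having nonzero intersection number with that lift.

No $\Delta_i$ separates $A$ from either loop $\partial\Sigma^\pm$, since the loop would then bound on its own side. Suppose $A$ meets $k_0$ of the disks and $\partial\Sigma^+$ meets $k_1$. The two loops differ by a shift of $\ell$, so
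$$k_0+k_1\ge\ell.$$

A lifted core meeting $k_i\ge2$ of the disks runs through them in order and back again. It thereby selects $2k_i-2$ meridional caps in cyclic order, with neighbors coming from different pages. The disks that these caps replaced form a stack for $\tau i$. This proves (a).

In (b), the five paths miss the caps, so $k_0\le k$. ∎

### 2.3. The Hook Lemma

We use the following consequence of the Mayer–Vietoris sequence.

> **(P)** Let $R$ be a compact connected planar surface, properly embedded in a 3-manifold with $H_1=0$. Then $R$ separates, and every 1-cycle on one side is homologous on that side to a combination of the curves of $\partial R$.

The next lemma is a version of the classical fact that every meridional disk meets $C$.

**Lemma 2.3.** *Let $R$ be a compact planar surface, possibly disconnected, properly embedded in $T_\sigma$ and missing $C$. Every component $U$ of $T_\sigma\setminus R$ that meets $C$ contains an essential loop.*

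*Proof.* All sufficiently deep descendants miss $R$, so by induction we may assume the lemma for both daughters. Say $U$ meets $C\cap T_{\sigma0}$. There are essential loops $c_i\subset T_{\sigma i}\setminus R$ with $c_0\subset U$.

Suppose $U$ contains no essential loop of $T_\sigma$. Then it lifts homeomorphically to the universal cover, and so do the components of $R$ adjacent to it. Let $\tilde c_0$ be the lift of $c_0$ in a lift of $U$, and take $\Sigma^\pm$ for $c_1$ as in (C′).

The lift of $U$ cannot contain both loops $\partial\Sigma^\pm$. So a compact planar surface separates $\tilde c_0$ from one of them. By (P), $\tilde c_0$ is homologous, in the complement of that loop, to a cycle in the boundary of the cover. This cycle misses $\Sigma^\pm$, contradicting (C′). ∎

Fix $\sigma\ne\varnothing$ and a sign, say $+$. Call a path *neutral* if either

- it misses the interior of $H^+_{\hat\sigma}$, or
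- it lies in $H_\sigma^+$, and is closed or has both ends in the same disk $D_{\sigma i}$.

**Lemma 2.4 (Hook Lemma).** *Let $\Omega\subset S^3$ be a compact 3-manifold with $\partial\Omega\cap T_{\sigma'}$ planar. Suppose a $+$crossing $\gamma$ of $\sigma$ lies in $\Omega$ and can be completed by neutral paths to a null-homologous cycle in $\Omega$. Then the component $W$ of $\Omega\cap H^+_{\hat\sigma}$ containing $\gamma$ meets $D_{\sigma'}$ or $C\cap T_{\sigma'}$. The same holds for the sign $-$.*

*Proof.* Suppose it meets neither. Then $W\cap T_{\sigma'}$ is a union of components of $\Omega\cap T_{\sigma'}$, so its frontier is planar. By Lemma 2.3, some essential loop $c$ of $T_{\sigma'}$ misses $W$. Let $\Sigma$ be a spanning chain for $c$. Then $\Sigma\cap W$ lies in the interior of $H^+_{\hat\sigma}$ and is a relative cycle of $(\Omega,\partial\Omega)$.

Its intersection number with $\gamma$ is nonzero by (C). Neutral paths of the first kind miss it. A neutral path of the second kind either misses $W$ or lies in $W$. In the latter case it has intersection number zero with $\Sigma$, because it deforms within the ball $H_\sigma^+$, which misses $c$, into a disk that misses $\Sigma$.

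So a null-homologous cycle has nonzero intersection number with a relative cycle, which is impossible. ∎

### 2.4. Thin crossings

A crossing is *thin* if its width is less than $3\mu$.

**Lemma 2.5.** *Every $\pm$crossing $\gamma$ of $\sigma$ meets a thin $\pm$crossing of $\sigma$.*

*Proof.* Cut the ball $H=H_\sigma^\pm$ along generic levels of $f$ spaced less than $\mu$ apart. The closed chambers are the vertices of a tree. For $i=0,1$, those meeting the connected set $D_{\sigma i}\cup(C\cap H_{\sigma i}^\pm)$ form a subtree.

If these two subtrees were disjoint, a level component would separate $D_{\sigma0}$ from $D_{\sigma1}$ in $H$ while missing $F\cup C$. It would be a planar surface meeting every essential loop of $T_\sigma$, contrary to Lemma 2.3.

So the two subtrees meet. The subtree of chambers meeting $\gamma$ meets both, and hence all three share a chamber. By (D), there is a crossing of width less than $3\mu$ through any given point of that chamber. ∎

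For $0<s\le s_0$, call $\sigma\ne\varnothing$ *$s$-bad* if some thin crossing of $\sigma$ has an endpoint at which no crossing of $\hat\sigma$, of the same sign and of width at most $4s+12\mu$, begins.

**Lemma 2.6.** *A family of $s$-bad words whose mother tori are pairwise disjoint has at most $2n(s)^2$ members.*

*Proof.* Choose an offending thin crossing for each member. If the family is larger, two of these, $\gamma$ and $\bar\gamma$, have the same sign, say $+$, and have corresponding endpoints mapped by $\phi$ into the same covering balls.

The preimage of an open ball is open and connected, because $\phi$ is closed and has connected fibers. Join corresponding endpoints within these preimages, and use $r$ to fold the two joining paths into $B^-$.

The folded paths and $\bar\gamma$ are neutral for the word belonging to $\gamma$. By (M), they complete $\gamma$ to a loop in a slab $\Omega=\{|f-t|\le2s+5\mu\}$, which is a ball. The Hook Lemma and (D) now give a $+$crossing of the mother, of width at most $4s+11\mu$, from either endpoint of $\gamma$. This contradicts the choice of $\gamma$. ∎

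**Lemma 2.7.** *Let $N$ be large, and suppose no proper descendant of $\sigma$ is $s_0$-bad. Then some path in $T_\sigma$ contains thin crossings of $\sigma$ of both signs and has $\mathcal B$-count at most $N/8$ for every $\mathcal B$.*

*Proof.* Choose a uniformly random branch $\sigma=\sigma_0,\sigma_1,\dots,\sigma_M$. For $k\ge1$, let $b_k\le s_0$ be the supremum of the $s$ for which $\sigma_k$ is $s$-bad, or $0$ if there is none. By Lemma 2.6, at most $4n(s)^2$ words of a given length are $s$-bad. Therefore
$$\mathbb E\sum_{k=1}^M b_k\le\int_0^{s_0}\sum_{k\ge1}\min\big(1,\,4n(s)^22^{-k}\big)\,ds\le\int_0^{s_0}\big(2\log_2n(s)+4\big)\,ds.$$
By (3), this is less than $1/200$ for large $N$, independently of $\sigma$. Fix a branch with $\sum b_k<1/200$.

Start at an endpoint of a thin $+$crossing of $\sigma_M$. A $+$crossing of $\sigma_{M-1}$ of width at most $4b_M+13\mu$ begins there. By Lemma 2.5 it leads to a thin $+$crossing of $\sigma_{M-1}$. Follow that to an endpoint and repeat, ending by traversing a whole thin $+$crossing of $\sigma$. Do the same with the sign $-$, and join the two starting points in $T_{\sigma_M}$.

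The resulting path consists of pieces of width less than $\eta$, whose widths sum to at most $8\sum b_k+2\eta$. Each passage from one page to another uses pieces of total width greater than $\eta$. No piece is used by more than two passages. So the count is at most
$$1+2N\Big(8\sum b_k+2\eta\Big)\le N/8.\qquad∎$$

### 2.5. The Escape Lemma

Lemma 2.7 provides the first of the five paths in Lemma 2.2(b). The next lemma provides the other four.

**Lemma 2.8 (Escape Lemma).** *Let $\mathcal B$ be a clean stack for $\tau$. Let $\gamma$ be a crossing of $\tau$ that meets at most one page and begins at a point $y\in\operatorname{int}D_{\tau0}$ lying on no page. Then $y$ can be joined to $\partial V$ by a path missing $E_{\tau1}$, of $\mathcal B$-count at most $|\tau|+2$.*

*Proof.* Perturb $\gamma$, keeping $y$ fixed, so that it lies in $\operatorname{int}T_\tau$ and meets $F$ only at its ends, transversally. Remove a thin open bicollar of $D_{\tau0}$ from $T_\tau$. This leaves a ball $Z$ with $E_{\tau1}\subset\operatorname{int}Z$, whose boundary $\gamma$ crosses exactly once.

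Let $G=S^3\setminus\operatorname{int}Z$. Then $H_1(G)=0$, the set $F\cap G$ is connected, and $F\cap\partial Z=\partial D_{\tau1}$.

Call a component of $P_j\cap G$ *outer* if it contains $\partial P_j$, and *inner* otherwise. Each inner component lies in a window and separates $G$. Take a path in $G$ from $y$ to $\partial V$ that crosses each inner component separating $y$ from $\partial V$ once, and crosses no other inner component. If it meets an outer component, finish it within that component.

Suppose its count exceeds $|\tau|+2$. Then it crosses, in order, inner components $X_1,\dots,X_{|\tau|+2}\subset\mathcal B$, with consecutive ones on different pages. Let $\Omega_i$ be the closed side of $X_i$ in $G$ containing $y$. These regions increase with $i$. They miss $m$, because $m$ is joined to $\partial V$ away from $T$ and the pages.

*Step 1: any two points of $F\cap\Omega_i$ are joined by a concatenation of paths in $F\cap\Omega_i$ and arcs of $\partial X_i$ with ends in $D_{\tau1}$.*

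From either point, travel in $F\cap G$ toward $m$ until reaching $X_i$. Then follow the curve in which $F$ meets the page. Since $\mathcal B$ is clean, this curve reaches the outer boundary circle of $X_i$. Replace each of its excursions into a hole of $X_i$ by an arc of the hole's boundary. Finally, join the two resulting paths along the outer circle.

*Step 2: $\Omega_2$ contains a crossing of $\tau$.*

Choose $i\in\{1,2\}$ so that $\gamma$ misses the page of $X_i$. Let $R$ be the component of $\Omega_i\cap\partial Z$ that $\gamma$ crosses. Together with the disks in the page bounded by $\partial R$, it forms a mod 2 cycle meeting $\gamma$ once.

If $R$ missed $F$, these disks would also miss $F$, by cleanness. Closing $\gamma$ up in $F$ would then give a loop meeting the cycle once, which is impossible. So $R$ meets $F$, necessarily in $D_{\tau1}$. The initial arc of $\gamma$, followed by a path in $R$ up to its first point in $F$, is the required crossing.

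*Step 3: if $\sigma\neq\varnothing$ is $\tau$ or an ancestor of $\tau$, and $\Omega_i$ contains a crossing of $\sigma$, then $\Omega_{i+1}$ contains a crossing of $\hat\sigma$.*

Close the crossing up by Step 1. By (P), adding curves of $\partial X_i$ makes the result null-homologous in $\Omega_i$. Cut the added arcs and curves of $\partial X_i$ at their points in $F$. All the added paths are then neutral, because $\partial X_i\subset T_\sigma$ and $D_{\tau1}$ lies in a single one of $D_{\sigma0},D_{\sigma1}$. Also, $\partial\Omega_i\cap T_{\sigma'}\subset X_i$ is planar.

The Hook Lemma joins the crossing, within $\Omega_i\cap H_{\hat\sigma}^\pm$, to $D_{\sigma'}$ or to a component of $C\cap T_{\sigma'}$. Such a component misses $Z$ and cannot meet both $X_i$ and $X_{i+1}$, so it lies in $\operatorname{int}\Omega_{i+1}$. Now (D) gives the required crossing.

By Steps 2 and 3, $\Omega_{|\tau|+2}$ contains a crossing of the root. Its ends lie on opposite sides of $m$ in $F$. But $\Omega_{|\tau|+2}$ and the disk $D_{\tau1}$ both miss $m$, so Step 1 puts the ends on the same side. This is a contradiction. ∎

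### 2.6. The endgame

Define the *surplus* of a stack of length $\ell$ for $\tau$ to be $\ell-8|\tau|$. The root has a stack of surplus $N$.

If a stack has surplus $u>0$, Lemma 2.2(a) gives daughter stacks whose surpluses sum to at least $2u-20$. Either one has surplus at least $u$, or both have surplus greater than $u-20$. Pass to that one daughter in the first case, and to both in the second. The first case cannot recur forever, since a torus of depth $M$ meets at most one page. We obtain $2^{\lfloor N/40\rfloor}$ disjoint tori with disjoint stacks, each of surplus at least $N/2$.

By Lemma 2.1, only $O(Nn(s_0))$ of these stacks fail to be clean. By Lemma 2.6, at most $2n(s_0)^2$ of these tori have an $s_0$-bad proper descendant. By (3), both numbers are $e^{o(N)}$. So for large $N$ there is a word $\tau$ such that

> $(\ast)$ $\tau$ has a clean stack of surplus at least $N/2$, and no proper descendant of $\tau$ is $s_0$-bad.

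We show that $\tau1$ also satisfies $(\ast)$. Lemma 2.7 gives a path in $T_{\tau0}$, of count at most $N/8$, containing thin crossings of both signs. By general position their four endpoints lie on no page. Since $\tau0$ is not $s_0$-bad, a crossing of $\tau$ of width less than $\eta$ begins at each endpoint. The Escape Lemma applies to all four.

Lemma 2.2(b) now applies with $k\le N/8+4(|\tau|+2)$. It gives $\tau1$ a stack inside the old one, hence clean, of length at least
$$2\big(8|\tau|+N/2-N/8-4|\tau|-8\big)-2=8|\tau|+3N/4-18.$$
Its surplus is at least $3N/4-26\ge N/2$.

Thus $\tau1,\tau11,\tau111,\dots$ all satisfy $(\ast)$, and each of these tori meets two pages. This is impossible at depth $M$ and beyond. The integral in (1) therefore diverges, and Theorem 1 is proved. ∎

## 3. Scholium and Conjectures

The modulus of continuity entered only through (M), where one of the two points is fixed by $I$. So the proof gives slightly more.

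**Scholium 3.1.** *For any conjugate $I$ of the Bing involution, let $\omega(t)$ be the supremum of $\operatorname{dist}(Ix,x_0)$ over all $x,x_0$ with $Ix_0=x_0$ and $\operatorname{dist}(x,x_0)\le t$. Then*
$$\int_0\frac{\omega(t)}{t}\,dt=\infty.$$
*In particular, $I$ is not Dini continuous.*

*Proof.* Section 2 proves (1) with $\delta$ defined using only such pairs. Up to a bounded region, both integrals measure the area of $\{(u,\epsilon):u>0,\ 0<\epsilon<\omega(e^{-u})\}$. ∎

Freedman and Starbird conjecture a fully exponential lower bound [FS22, FS25]. Theorem 1 does not decide this, since (1) is compatible with $\delta(\epsilon)^{-1}=\exp(\epsilon^{-1}/\log\epsilon^{-1})$. The counting in Section 2.6 needs only a subexponential modulus. Convergence of the integral is needed only in Lemma 2.7.
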